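\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\begin{document}

\begin{center}
{\LARGE\bf Martingales and Fluctuations of the Profile\\[4pt] of Binary Search Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
To first order, the profile of a random binary search tree is given by the limit of Jabbour's martingale. We show that this limit determines the profile up to a square root error at every level. In the bulk we find the exact law of the error, a log-correlated Gaussian field, and we prove that the profile retains no other information on the past of the tree.
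\end{abstract}

\noindent{\bf A.M.S. Classification.} {\tt 60J80, 60C05, 60F05, 60G42, 68W40.}

\section{Introduction}

Two random objects attached to the binary search tree (BST) are compared in this paper.\\
$\bullet$ The profile $(U_k(n))_{k\ge0}$ counts the leaves at each level after $n$ insertions. It occupies the levels between about $c'\log n$ and $c\log n$, where $c'=0.373\dots$ and $c=4.311\dots$\\
$\bullet$ The generating polynomial of the profile, divided by its mean, is a martingale. Its limit $\M_\infty$ is a random analytic function.

Chauvin, Klein, Marckert and Rouault \cite{CKMR} proved that $U_k(n)\sim \M_\infty(k/(2\log n))\,\E U_k(n)$ in the \emph{bulk}, that is, when $k/\log n$ stays in a compact subset of $(c',c)$. Later expansions reduce the relative error to any negative power of $\log n$ \cite{KMS}. Since $U_k(n)$ is a power of $n$, they account for a vanishing fraction of its digits. All their terms are functions of $\M_\infty$. This leaves two questions: how much of the profile is determined by $\M_\infty$, and what is the law of the rest?

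Our aim is to answer both. Write $\Delta a_k=a_{k-1}-a_k$ and set
\begin{equation}\label{hat}
\widehat U_k(n):=\sum_{0\le j\le\log n}\frac{\M_\infty^{(j)}(1)}{j!}\ \Delta^j\,\E U_k(n).
\end{equation}
This single sum gives $U_k(n)$ up to an error of order $\sqrt{\E U_k(n)\log\log n}$, at all levels from the saturation level to the height (Theorem \ref{sqrt}). If $k/\log n\to x\in(c',c)$, then, \emph{conditionally on the whole function} $\M_\infty$,
\[
\frac{U_k(n)-\widehat U_k(n)}{\sqrt{U_k(n)\log\log n}}\ \Longrightarrow\ \mathcal N\Big(0,\frac{x}{\pi\sqrt{6x-1-x^2}}\Big).
\]
So $\M_\infty$ determines the first half of the digits of $U_k(n)$, and no function of $\M_\infty$ is asymptotically more accurate than (\ref{hat}). The errors at different levels form an oscillating log-correlated Gaussian field (Theorem \ref{clt}). Moreover, every limit in probability of functions of the bulk profile is a function of $\M_\infty$ (Theorem \ref{suff}). Behind the last two results lies a Gaussian approximation, in total variation, of the entire bulk profile of the Yule tree (Theorem \ref{tv}).

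Section 2 presents the models and the known results that we use. In Section 3 we show that the complex domain of convergence found in \cite{CKMR} is the domain of holomorphy of $\M_\infty$, and we expand the profile along orthogonal martingales. The main results are in Section 4. Section 5 studies the Yule tree conditioned on its limit martingale, by means of a biased tree.

\section{The models}

\subsection{Binary search trees}

Under the random permutation model, the BST process $(\mathcal T_n)_{n\ge0}$ starts from a single leaf. At each step a uniformly chosen leaf becomes an internal node with two leaves. Let $U_k(n)$ be the number of leaves of $\mathcal T_n$ at level $k$. The lowest and highest occupied levels are a.s. equivalent to $c'\log n$ and $c\log n$, where $c'<c$ are the solutions of
\[
\eta_2(x):=x\log(x/2)-x+2=1
\]
(see \cite{Dev} and \cite[Section 2.1]{CKMR}). The mean profile has generating function
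\[
C_n(z):=\sum_k \E U_k(n)z^k=\prod_{i=0}^{n-1}\frac{i+2z}{i+1},
\]
and $\M_n(z):=C_n(z)^{-1}\sum_kU_k(n)z^k$ is the martingale of Jabbour-Hattab \cite{Jab}.

\subsection{Yule tree process and embedding}

In the Yule tree $(\T_t)_{t\ge0}$, with filtration $(\F_t)$, every leaf splits at rate one. Let $\tau_n$ be the time of the $n$th split. We take $\mathcal T_n=\T_{\tau_n}$. The clock $(\tau_n)_n$ is independent of $(\mathcal T_n)_n$, and $ne^{-\tau_n}$ converges a.s. to a standard exponential variable $\xi$ \cite[Section 2]{CKMR}.

Let $\rho_t(k)$ and $\beta_t(k)$ be the numbers of leaves and of internal nodes of $\T_t$ at level $k$. For a sequence $a$, extended by $0$ to negative indices, set
\[
Ba(k):=2a(k-1)-a(k).
\]
On generating functions, $B$ is the multiplication by $2z-1$. We have $\rho_t=\delta_0+B\beta_t$ and
\[
m_t(k):=\E\rho_t(k)=e^{-t}(2t)^k/k!\,.
\]
Suppose that $k/t$ stays in a compact subset of $(0,\infty)$. Then $\log m_t(k)=t(1-\eta_2(k/t))+O(\log t)$, and $m_t(k)$ changes by a bounded factor when $t$ or $k$ changes by a bounded amount. In the same range, by Hwang \cite{Hw},
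\begin{equation}\label{hwang}
\E U_k(n)\sim m_{t}(k)/\Gamma(k/t),\qquad t=\log n.
\end{equation}

The processes $w_t(k):=\beta_t(k)-\int_0^t\rho_s(k)ds$ are orthogonal martingales with brackets $\int_0^t\rho_s(k)ds$. The centered profile $\bar\beta=\beta-\E\beta$ satisfies $d\bar\beta=B\bar\beta\,dt+dw$. If a process, adapted or not, satisfies $dY=V\,ds+dw$, then Doob's inequality gives
\begin{equation}\label{doob}
\Big\|\sup_{s_1\le s\le s_2}|Y_s(k)-Y_{s_1}(k)|\Big\|_2\le\int_{s_1}^{s_2}\|V_s(k)\|_2\,ds+2\Big(\int_{s_1}^{s_2}m_s(k)ds\Big)^{1/2}.
\end{equation}
Here and below $\|\cdot\|_2$ is the norm of $L^2(\P)$. The letter $C$ denotes constants, which may depend on the compact sets under consideration.

\subsection{Martingales and connection}

Let $M(t,z):=e^{t(1-2z)}\sum_k\rho_t(k)z^k$, and
\[
f(z,q):=1+q(2\Re z-1)-2|z|^q,\qquad \mathcal V:=\{z:\ \max_{1\le q\le2}f(z,q)>0\}.
\]
The function $f$ is concave in $q$. For fixed $|z|$ and $q>0$ it increases with $\Re z$. It follows that $\mathcal V\cap\mathbb R=(c'/2,c/2)$, and that $\mathcal V$ is a connected open subset of $\{c'/2<|z|<c/2\}$. We use the following facts from \cite[Theorems 3.1, 3.3, 4.1 and Lemma 4.2]{CKMR}, which rest on the work of Biggins \cite{Big}.

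Almost surely, $M(t,\cdot)$ and $\M_n$ converge locally uniformly on $\mathcal V$. Their limits $M$ and $\M_\infty$ satisfy
\begin{equation}\label{conn}
M(z)=\mathcal C(z)\M_\infty(z),\qquad \mathcal C(z):=\xi^{2z-1}/\Gamma(2z).
\end{equation}
For each $z\in(c'/2,c/2)$ they are a.s. positive. Almost surely, uniformly for $k/t$ (resp. $k/\log n$) in compact subsets of $(c',c)$,
\begin{equation}\label{first}
\frac{\rho_t(k)}{m_t(k)}-M\Big(\frac k{2t}\Big)\to0,\qquad \frac{U_k(n)}{\E U_k(n)}-\M_\infty\Big(\frac{k}{2\log n}\Big)\to0 .
\end{equation}

The branching property gives
\begin{equation}\label{split}
M(z)=ze^{(1-2z)\tau_1}\big(M_0(z)+M_1(z)\big)=\sum_{v\text{ leaf of }\T_t}z^{|v|}e^{(1-2z)t}M_v^t(z).
\end{equation}
Here $M_0,M_1$ are independent copies of $M$, independent of $\tau_1$, and the $M_v^t$ are independent copies of $M$ given $\F_t$. The probability $p$ that $M$ vanishes somewhere in a given compact subinterval of $(c'/2,c/2)$ therefore satisfies $p\le p^2$, and $p<1$ for short intervals. So a.s. $M$ is positive on all of $(c'/2,c/2)$. We write $\G:=\sigma(M)=\sigma(\xi,\M_\infty)$.

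\section{The limit martingale}

\subsection{Domain of holomorphy}

The question of the complex domain of convergence goes back to \cite{CDJ}. In \cite{CKMR}, the domain $\mathcal V$ is shown to be optimal along the positive axis. For complex martingales on and beyond the boundary of such domains, see \cite{DES,KM,IKM}. The next theorem shows that the limit itself stops at $\partial\mathcal V$. It is not needed for the later proofs.

\begin{theo}\label{holo}
Almost surely, for every $z\in\mathcal V$, the Taylor series of $\M_\infty$ at $z$ has radius of convergence $\mathrm{dist}(z,\partial\mathcal V)$.
\end{theo}

\begin{proof}
By (\ref{conn}) it is enough to treat $M$. Fix an open disc $O$, centered in $\mathcal V$, which meets $\partial\mathcal V$ and avoids $0$ and $1/2$. Let $p$ be the probability that the germ of $M$ at the center extends to $O$. Countably many such discs suffice, so we have to show that $p=0$.

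Write $M_0=ze^{(1-2z)\tau}F$ as in (\ref{split}), and condition on $F$ and $M_1$. Suppose that $M_0+M_1$ extends for a set of values of $\tau$ of positive measure. Then $(e^{(1-2z)\tau}-e^{(1-2z)\tau'})F$ extends for some arbitrarily close $\tau\ne\tau'$. The first factor has no zero in $O$, so $F$, $M_0$ and $M_1$ extend. Hence $p\le p^2$. Assume that $p=1$.

The disc $O$ contains a non-real point $z_0\in\partial\mathcal V$; otherwise, by connectedness, $O\setminus\{c'/2,c/2\}$ would lie in $\mathcal V$. We have $f(z_0,1)<0=\max_{[1,2]}f(z_0,\cdot)$, so $f(z_0,\cdot)\le0$ on $[0,2]$ by concavity. Rotating $z_0$ slightly, we find an open set of $z\in O$ with $\max_{[0,2]}f(z,\cdot)<0$. Since $M\not\equiv0$, we can choose such a $z$ at which the extension is not a.s. zero. By (\ref{split}), its value $M(z)$ is not a.s. constant.

Put $\lambda(x)=x\log|z|+1-2\Re z$. We have $\sup_{x\ge0}\{1-\eta_2(x)+q\lambda(x)\}=-f(z,q)$. By the minimax theorem there is an $x$ for which the expression in braces is positive at $q=0$ and at $q=2$. In (\ref{split}), the $\rho=\rho_t(\lfloor xt\rfloor)$ leaves at level $\lfloor xt\rfloor$ have a common coefficient $a$. By (\ref{first}), $\rho\to\infty$ and $\rho|a|^2\to\infty$. The Kolmogorov--Rogozin inequality \cite{Pet} gives, for every $R$,
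\[
\P(|M(z)|\le R\mid\F_t)\le C(1+R/|a|)\rho^{-1/2}\to0 .
\]
This contradicts the finiteness of $M(z)$.
\end{proof}

\subsection{Orthogonal martingales}

Throughout the paper we use the variable $y:=\sqrt2(z-1)$. Define
\[
h_j(t,k):=[y^j]\,z^ke^{-t(2z-1)},\qquad e_j(t,k):=[z^k]\,y^je^{t(2z-1)},
\]
\[
p_j(t):=e^{-t}\frac{t^j}{j!},\qquad P_j(t):=\int_0^tp_j(s)ds=\sum_{i>j}p_i(t),\qquad \psi_j(k):=e_j(t,k)\sqrt{\frac{p_j(t)}{m_t(k)}}\,.
\]
Then $\partial_te_j=Be_j$ and $\partial_th_j=-B^*h_j$, where $B^*h(k)=2h(k+1)-h(k)$. The $h_j$ are Charlier polynomials in $k$. They play the part of the Hermite polynomials in branching Brownian motion \cite{RRS}.

\begin{prop}\label{orth}
\begin{itemize}
\item[1)] We have $e_j=m_th_j/p_j$, and $(\psi_j)_{j\ge0}$ is an orthonormal basis of $\ell^2(\mathbb N)$. In particular $\sum_j\psi_j(k)^2=1$.
\item[2)] The $A_j(t):=\int_0^t\sum_kh_j(s,k)\,dw_s(k)$ are orthogonal martingales with $\E A_j(t)^2=P_j(t)$. Their limits $A_j$ are orthonormal and $\G$-measurable, and
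\[
\bar\beta_t=\sum_jA_j(t)e_j(t,\cdot),\qquad M(z)=1+(2z-1)\sum_jA_jy^j\quad\text{near }z=1.
\]
\end{itemize}
\end{prop}

\begin{proof}
1) The identity $\sum_km_t(k)(zz')^ke^{-t(2z-1)-t(2z'-1)}=e^{-t+tyy'}$ gives $\sum_km_th_ih_j=\delta_{ij}p_j$. The polynomial $h_j$ has degree $j$, and polynomials are dense in $\ell^2(m_t)$. Finally $e_i/m_t$ is a polynomial in $k$, and $\sum_ke_ih_j=[y^j]y^i=\delta_{ij}$.

2) The covariances follow from 1). Solving $d\bar\beta=B\bar\beta\,dt+dw$ gives
\[
\frac{M(t,z)-1}{2z-1}=e^{-t(2z-1)}\sum_k\bar\beta_t(k)z^k=\int_0^te^{-s(2z-1)}\sum_kz^kdw_s(k)=\sum_jA_j(t)y^j.\qedhere
\]
\end{proof}

The best linear predictor of $A_j(t)$ from $(A_i)_i$ is $P_j(t)A_j$. We therefore introduce the \emph{residual}
\[
r_t:=\bar\beta_t-\sum_jP_j(t)A_je_j(t,\cdot).
\]
The series and its time derivative converge locally uniformly, because $P_j$ and $p_j$ decay factorially in $j$. By construction $\beta_t-r_t$ is $\G$-measurable. Proposition \ref{orth} yields
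\begin{equation}\label{dr}
dr=(Br-b)\,dt+dw,\qquad b_t:=m_t\sum_jA_jh_j(t,\cdot),\qquad \E\, b_t(k)^2\le m_t(k),
\end{equation}
\begin{equation}\label{covr}
\E\, r_t(k)r_t(l)=\sqrt{m_t(k)m_t(l)}\sum_jv_j\psi_j(k)\psi_j(l),\qquad v_j:=\frac{P_j(1-P_j)}{p_j}.
\end{equation}
Comparison with geometric series gives
\begin{equation}\label{mills}
P_j\le\frac{tp_j}{j-t}\quad(j>t),\qquad 1-P_j\le\frac{tp_j}{t-j}\quad(j<t),
\end{equation}
with asymptotic equality when $\sqrt t\ll|j-t|\ll t$. Also $p_j\ge 1/(C\sqrt t)$ for $|j-t|\le\sqrt t$. Thus, for large $t$ and all $j,k$,
\begin{equation}\label{crude}
v_j\le\min\big(C\sqrt t,\ t/|j-t|\big),\qquad \E\, r_t(k)^2\le C\sqrt t\ m_t(k).
\end{equation}

\section{Fluctuations of profiles}

\subsection{Expansions of the profile}

The second limit in (\ref{first}) was obtained for $1.2\le k/\log n\le2.8$ by Chauvin, Drmota and Jabbour-Hattab \cite{CDJ}, before its extension in \cite{CKMR}. Limit laws by the contraction method are in \cite{FHN,DJN}. Kabluchko, Marynych and Sulzbach \cite{KMS} proved almost sure Edgeworth expansions of any fixed order; see \cite{GK2} for branching random walks. To our knowledge these are the most precise results on $U_k(n)$. Central limit theorems are known for the remainders of the martingales themselves \cite{Nei,GK1,IKM}.

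For branching processes with finitely many types, Kesten and Stigum \cite{KS} found that eigenvalues above half the growth rate produce martingale limits, while the others produce Gaussian fluctuations. We follow this idea, but here the spectrum is continuous and crosses the threshold. The martingale $A_j(t)$ acquires its variance at times $t=j+O(\sqrt j)$, which explains the truncation in (\ref{hat}). The modes near the threshold produce the factor $\log\log n$.

The natural range for our second moment estimates is
\[
\mathcal X:=(3-2\sqrt2,\ 3+2\sqrt2)=(0.171\dots,\ 5.828\dots)\supset[c',c].
\]
Its endpoints already appear in the study of the variance of $U_k(n)$ by Drmota and Hwang \cite{DH}.

\subsection{Main results}

\begin{theo}\label{sqrt}
Let $K$ be a compact subset of $\mathcal X$. For large $n$ and $k/\log n\in K$,
\[
\E\big(U_k(n)-\widehat U_k(n)\big)^2\le C\ \E U_k(n)\,\log\log n .
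\]
For every $\varepsilon>0$, almost surely and uniformly for $k/\log n\in K$,
\[
U_k(n)=\widehat U_k(n)+o\big((\log n)^{1+\varepsilon}\sqrt{\E U_k(n)}\,\big).
\]
\end{theo}

For $x\in\mathcal X$ define $\sigma(x)>0$ and $\theta(x)\in(0,\pi/2)$ by
\[
\sigma(x)^2=\frac{x}{\pi\sqrt{6x-1-x^2}},\qquad\cos\theta(x)=\frac{1+x}{\sqrt{8x}},
\]
and set
\[
\Lambda_t(k,l):=\cos\big((k-l)\theta(k/t)\big)\Big(1-\frac{2\log(1+|k-l|)}{\log t}\Big)_+ .
\]

\begin{theo}\label{clt}
Let $k_1,\dots,k_d$ depend on $n$, with $k_i/\log n$ in a compact subset of $(c',c)$. Assume that the matrix $(\Lambda_{\log n}(k_i,k_j))_{i,j}$ tends to $\Lambda$. Then the conditional law given $\M_\infty$ of
\[
\Big(\frac{U_{k_i}(n)-\widehat U_{k_i}(n)}{\sigma(k_i/\log n)\sqrt{U_{k_i}(n)\log\log n}}\Big)_{1\le i\le d}
\]
converges weakly, in probability, to $\mathcal N(0,\Lambda)$.
\end{theo}

By (\ref{first}) the denominator is equivalent to a function of $\M_\infty$. Among intervals of given length, the centered one has the largest Gaussian measure. So, in the bulk, any $\sigma(\M_\infty)$-measurable variables $V_n$ satisfy
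\[
\limsup_n\P\Big(|U_k(n)-V_n|\le u\,\sigma(k/\log n)\sqrt{U_k(n)\log\log n}\Big)\le\P(|\mathcal N(0,1)|\le u)
\]
for all $u>0$, with equality for $V_n=\widehat U_k(n)$. In this sense (\ref{hat}) is optimal, including the constant.

\begin{theo}\label{suff}
Let $K\subset(c',c)$ be a compact interval of positive length, and let $\mathcal U_n:=\sigma(U_k(n):k/\log n\in K)$. For every event $A$ of the BST process,
\[
\P(A\mid\mathcal U_n)\longrightarrow\P(A\mid\M_\infty)\quad\text{in }L^1 .
\]
In particular, a random variable is a limit in probability of $\mathcal U_n$-measurable variables if and only if it is a.s. a function of $\M_\infty$.
\end{theo}

\begin{theo}\label{tv}
Let $K\subset(c',c)$ be a compact interval and $W:=\{k:k/T\in K\}$. There are a $\G$-measurable vector $\mu^*$ and a $\G$-measurable matrix $\Sigma^*$, indexed by $W$, such that as $T\to\infty$
\[
d_{TV}\Big(\mathrm{Law}\big((\beta_T(k))_{k\in W}\,\big|\,\F_{T-T^{3/4}}\vee\G\big),\ \lfloor\mathcal N(\mu^*,\Sigma^*)\rfloor\Big)\to0\quad\text{in probability.}
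\]
The integer part is taken coordinatewise.
\end{theo}

Only Theorem \ref{sqrt} covers the levels within $o(\log n)$ of the two edges. We do not know whether Theorem \ref{suff} remains true when these levels are observed too.

Theorem \ref{tv} is proved in Section 5. The other three follow from it and from the next two statements, whose proofs are given in Sections \ref{pflem} and \ref{pfprop}.

\begin{lem}\label{cov}
Let $k/t$ and $l/t$ lie in a compact subset of $\mathcal X$. There is $\varepsilon_0>0$ such that, uniformly as $t\to\infty$:
\begin{itemize}
\item[a)] $\psi_j(k)^2\le C/t$ for $|j-t|\le\varepsilon_0t$;
\item[b)] $\E\, r_t(k)^2\le Cm_t(k)\log t$;
\item[c)] $\E[Br_t(k)Br_t(l)]=\sigma(k/t)\sigma(l/t)\sqrt{m_t(k)m_t(l)}\,\big(\Lambda_t(k,l)+o(1)\big)\log t$.
\end{itemize}
\end{lem}

\begin{prop}\label{yuleclt}
Let $k_i/T$ lie in a compact subset of $(c',c)$, and let $(\Lambda_T(k_i,k_j))_{i,j}\to\Lambda$ along a sequence $T\to\infty$. The conditional law given $\G$ of
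\[
\Big(\frac{Br_T(k_i)}{\sigma(k_i/T)\sqrt{M(k_i/2T)\,m_T(k_i)\log T}}\Big)_{1\le i\le d}
\]
converges weakly, in probability, to $\mathcal N(0,\Lambda)$.
\end{prop}

\subsection{From the Yule tree to the BST}

Let $T=\log n$ and $J=\lfloor T\rfloor$. Let $\Pi$ denote the Taylor polynomial of degree $J$ at $z=1$, so that $\widehat U_k(n)=[z^k]\,C_n\,\Pi\M_\infty$. For $0<\varepsilon\le1$ consider the event
\[
\Omega_\varepsilon:=\{T\le\tau_n\le T+\varepsilon,\ \ |\xi e^{\tau_n}-n|\le T^{1/4}\sqrt n\}.
\]
It depends on the clock only, so it is independent of the BST. The variable $\xi e^{\tau_n}$ has the Gamma$(n+1)$ law. Hence $\Omega_\varepsilon$ differs from $\{e^{-\varepsilon}\le\xi\le1\}$ by an event of probability $o(1)$.

\begin{lem}\label{transfer}
For $k/T$ in a compact subset of $\mathcal X$,
\[
\big\|\one_{\Omega_\varepsilon}\big(U_k(n)-\widehat U_k(n)-Br_T(k)\big)\big\|_2\le C\sqrt{m_T(k)}\,\big(1+\varepsilon\sqrt{\log T}\big).
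\]
\end{lem}

\begin{proof}
For $T\le s\le T+1$ put $\widehat\rho_s(k)=[z^k]e^{s(2z-1)}\Pi M$ and $R_s=\rho_s-\widehat\rho_s$. Since $2z-1=1+\sqrt2y$,
\[
R_s-Br_s=B\sum_j\big(P_j(s)-\one_{j\le J}\big)A_je_j(s,\cdot)+\sqrt2A_Je_{J+1}(s,\cdot).
\]
By (\ref{mills}) and the lower bound on $p_j$ that follows it, $|P_j(s)-\one_{j\le J}|\le C\sqrt s\,p_j(s)$. Lemma \ref{cov} a) then gives $\|R_s(k)-Br_s(k)\|_2\le C\sqrt{m_T(k)}$. Moreover $dR=BR\,ds+B\,dw$. By Lemma \ref{cov} b) and the argument of (\ref{doob}),
\[
\Big\|\sup_{T\le s\le T+\varepsilon}|R_s(k)-Br_T(k)|\Big\|_2\le C\sqrt{m_T(k)}\,\big(1+\varepsilon\sqrt{\log T}\big).
\]
As $U_k(n)=\rho_{\tau_n}(k)$, it remains to bound $\widehat U_k(n)-\widehat\rho_{\tau_n}(k)=[z^k]e^{T(2z-1)}F(z)$, where
\[
F=n^{1-2z}C_n\,\Pi\M_\infty-e^{(\tau_n-T)(2z-1)}\,\Pi(\mathcal C\M_\infty).
\]
Write $\M_\infty=\sum a_jy^j$. Since $\mathcal C$ is independent of the BST and $\E\,\mathcal C=1$ near $z=1$, the coefficient $a_j$ is a conditional expectation of $[y^j]M$. Thus $\|a_j\|_2\le C$.

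On $\Omega_\varepsilon$, locally uniformly in $z$, both $n^{1-2z}C_n(z)$ and $e^{(\tau_n-T)(2z-1)}\mathcal C(z)$ equal $1/\Gamma(2z)+O(T^{1/4}n^{-1/2})$. On the same event, the coefficients $\mathcal C_l=[y^l]\mathcal C$ decay faster than any geometric sequence, uniformly. Also
\[
\mathcal C\,\Pi\M_\infty-\Pi(\mathcal C\M_\infty)=\sum_{i\le J<i+l}a_i\mathcal C_l\,y^{i+l}.
\]
Therefore, for bounded $z$,
\begin{equation}\label{Fb}
\|\one_{\Omega_\varepsilon}F(z)\|_2\le CT^{1/4}e^{-T/2}\sum_{j\le J}|y|^j+C|y|^J .
\end{equation}
On the circle $z=\sqrt{k/2T}\,e^{i\phi}$, Stirling's formula gives
\begin{equation}\label{circle}
|z^{-k}e^{T(2z-1)}|^2=(1+o(1))\sqrt{2\pi k}\ m_T(k)\,e^{T(1-|y|^2)} .
\end{equation}
Apply Cauchy's formula on this circle, where $|y|\ge|\phi|/C$. After division by $\sqrt{m_T(k)}$, the first term of (\ref{Fb}) contributes at most
\[
C\sqrt T\int_{-\pi}^\pi e^{-T|y|^2/2}\sum_{j\le J}|y|^j\,d\phi\le C,
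\]
the part $|y|\ge1/2$ being exponentially small. The second contributes at most $CT^{1/4}\int(|y|^2e^{1-|y|^2})^{J/2}d\phi\le CT^{-1/4}$, because for $k/T\in\mathcal X$ the circle crosses $\{|y|=1\}$ transversally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sqrt}]
The event $\Omega_1$ is independent of $U_k(n)-\widehat U_k(n)$, and its probability is bounded below. The first assertion follows from Lemma \ref{transfer}, Lemma \ref{cov} b) and (\ref{hwang}).

While $n$ stays in $[e^J,e^{J+1})$, the sequence $Y(n)=U(n)-\widehat U(n)$ satisfies
\[
Y(n+1)-Y(n)=\frac{BY(n)}{n+1}+B\Big(\delta_{d_n}-\frac{U(n)}{n+1}\Big),
\]
where $d_n$ is the level of insertion. The last term is a martingale difference. As in (\ref{doob}), $\E\max_nY_k(n)^2\le Cm_J(k)\log J$. So the probability that $\max_n|Y_k(n)|>J^{1+\varepsilon/2}\sqrt{m_J(k)}$ at one of the $O(J)$ relevant levels is $O(J^{-1-\varepsilon}\log J)$. The Borel--Cantelli lemma concludes.
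\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
By (\ref{hwang})--(\ref{first}), we may replace $U_k(n)$ in the denominator by
\[
\M_\infty(k/2T)\,m_T(k)/\Gamma(k/T)=\xi^{1-k/T}M(k/2T)\,m_T(k).
\]
Call $X_n$ the resulting vector, and $X_n'$ the vector of Proposition \ref{yuleclt}. Let $g$ be bounded and Lipschitz, with mean zero under $\mathcal N(0,\Lambda)$. Let $S_n$ be $\sigma(\M_\infty)$-measurable, with $|S_n|\le1$ and $S_n=0$ unless $\min_i\M_\infty(k_i/2T)\ge1/L$.

Lemmas \ref{transfer} and \ref{cov} b) give $\|\one_{\Omega_\varepsilon}S_n(X_n-X_n')\|_2\le C_L\varepsilon+o(1)$. Also $\lim_n\P(\Omega_\varepsilon)$ is of order $\varepsilon$. By independence and the Cauchy--Schwarz inequality,
\[
\P(\Omega_\varepsilon)\,\E[S_ng(X_n)]=\E\big[\one_{e^{-\varepsilon}\le\xi\le1}S_ng(X_n')\big]+O(\varepsilon^{3/2})+o(1).
\]
The expectation on the right tends to $0$ by Proposition \ref{yuleclt}. Letting $\varepsilon\to0$ gives $\E[S_ng(X_n)]\to0$. Since $S_n$ and $L$ are arbitrary, $\E[g(X_n)\mid\M_\infty]\to0$ in $L^1$.
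\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
In this proof $T=\log n-\sqrt{\log n}$. Let $W_n=\{k:k/\log n\in K\}$ and fix $0<3\alpha<\min_K(1-\eta_2)$. Choose a compact interval $K_1\subset(c',c)$, containing $K$ in its interior, such that the expected number of leaves of $\T_T$ with level outside $TK_1$ is $O(e^{\alpha T})$. Let $X$ be the restriction of $\rho_T$ to $TK_1$.

We claim that the law of $(U_k(n))_{k\in W_n}$ given $\F_T$ is within $o_{\P}(1)$, in total variation, of a law that depends on $X$ only. Divide the leaves of $\T_T$ into three groups: those with level in $TK_1$ and at most $\max W_n$, the other ones with level in $TK_1$, and the rest. Their numbers satisfy $n_1,n_2\ge e^{3\alpha T}$ with probability tending to one, and $n_3=O_{\P}(e^{\alpha T})$.

With probability tending to one, $T<\tau_n<T+u$, where $u=2\sqrt{\log n}$. Within time $u$, a leaf produces on average at most $(2u)^i/i!$ nodes $i$ levels further down. For $i\ge(\log n)/C$ this is smaller than any power of $1/n$. So, with probability tending to one, only the first group has descendants in $W_n$ at time $\tau_n$.

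By P\'olya's urn, the number of splits of the first group before $\tau_n$ is binomial, with $N=n+1-n_1-n_2-n_3$ trials and a parameter $p$ of law Beta$(n_1,n_2+n_3)$. Given this number, the group grows by uniform insertions. Replace $n_3$ by $0$. In the Beta law this costs at most $n_3/\sqrt{n_2}$ in total variation, as one sees on Gamma variables. In the number of trials it costs $Cn_3/\sqrt{Np(1-p)}=O_{\P}(n_3/\sqrt{n_1\wedge n_2})$. This proves the claim.

Let $Z=\one_A-\P(A\mid\M_\infty)$. Since $\xi$ is independent of the BST, $\E[Z\mid\G]=0$. Also $\E[Z\mid\F_t]\to Z$ in $L^1$ as $t\to\infty$. Let $S_n$ be $\mathcal U_n$-measurable with $|S_n|\le1$. By the claim, $\E[ZS_n]=\E[Zg_n(X)]+o(1)$ for some $|g_n|\le1$. By Theorem \ref{tv}, applied to an interval slightly larger than $K_1$, we can replace $g_n(X)$ by a $\G$-measurable variable at a cost $o(1)$. Thus $\E[Z\mid\mathcal U_n]\to0$ in $L^1$.

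Finally, $\M_\infty$ is determined by its values in the interior of $K/2$, by analyticity. By (\ref{first}), every bounded function of $\M_\infty$ is therefore an $L^1$ limit of $\mathcal U_n$-measurable variables. Both assertions follow.
\end{proof}

\subsection{Proof of Lemma \ref{cov}}\label{pflem}

We need the oscillatory asymptotics of Charlier polynomials. They are classical (see \cite{Goh}), and we derive the form that we use. Put $x=k/t$ and $u=j/t$. For $F=1$ or $F=2z-1$ let
\[
\psi^F_j(k):=\sqrt{p_j(t)/m_t(k)}\ [z^k]\,Fy^je^{t(2z-1)} .
\]
If $|u-1|\le\varepsilon_0$, the function $S(z)=u\log y+2z-x\log z$ has two non-real critical points
\[
z_\pm=\frac{2+x-u\pm i\delta}4,\qquad\delta=\sqrt{8x-(2+x-u)^2}.
\]
They satisfy $|z_\pm|^2=x/2$ and $|y_\pm|^2=u$. Use Cauchy's formula on the circle $z=\sqrt{x/2}\,e^{i\phi}$. By (\ref{circle}), the integrand for $\psi_j^F(k)$ has modulus $(1+o(1))|F|(2\pi k)^{1/4}p_j(t|y|^2)^{1/2}$. The last factor is maximal exactly at $z_\pm$, and these maxima are nondegenerate. At these points $|\partial_\phi^2S|=\delta\sqrt{x/u}$. The saddle point method gives, uniformly,
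\begin{equation}\label{PR}
\psi^F_j(k)=|F(z_+)|\sqrt{\frac2{\pi t\delta}}\ \big(\cos\Theta_j(k)+o(1)\big),\qquad\Theta_j(k)=t\,\Xi(u,x)+\vartheta_F(u,x).
\end{equation}
Here $\vartheta_F$ and $\Xi=\Im S(z_+)$ are smooth, and
\[
\partial_u\Xi=\arg(z_+-1)\in(0,\pi),\qquad\partial_x\Xi=-\arg z_+,\qquad\partial_u\partial_x\Xi=-1/\delta .
\]
This proves a). Together with (\ref{covr}), (\ref{crude}) and $\sum_j\psi_j(k)^2=1$, it gives b).

For c), take $F=2z-1$ and $h=|k-l|$. We have to estimate $\sum_jv_j\psi_j^F(k)\psi_j^F(l)$. At $u=1$ we have $|F(z_+)|^2/(\pi\delta)=\sigma(x)^2$ and $\arg z_+=\theta(x)$. The indices outside $\mathcal J=\{j:\sqrt t\log t\le|j-t|\le t/\log t\}$ contribute $O(\log\log t)$. On $\mathcal J$ we have $v_j\sim t/|j-t|$. So the sum is
\[
\sigma(k/t)\sigma(l/t)\sum_{j\in\mathcal J}\frac{\cos\Phi_j^++\cos\Phi^-_j}{|j-t|}+o(\log t),\qquad\Phi_j^\pm=\Theta_j(k)\pm\Theta_j(l).
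\]
The increments of $\Phi^+$ in $j$ stay away from $2\pi\mathbb Z$, and its second differences are $O(1/t)$. By summation by parts, $e^{i\Phi^+_j}$ has bounded partial sums, and its contribution is $O(1)$.

If $h\ge1$, the increments of $\Phi^-$ are at distance of order $h/t$ from $2\pi\mathbb Z$, and its second differences are $O(h/t^2)$. The partial sums of $e^{i\Phi_j^-}$ are then $O(t/h)$. So the indices with $|j-t|\ge t/(1+h)$ contribute $O(1)$. Those with $t/((1+h)\log t)<|j-t|<t/(1+h)$ contribute $O(\log\log t)$. For the remaining $j\in\mathcal J$, which exist only if $h\le\sqrt t/\log^2t$, we have $\cos\Phi_j^-=\cos(h\theta(x))+o(1)$. The sum of $1/|j-t|$ over them is $(\log t-2\log(1+h))_++O(\log\log t)$. This proves c).\qed

\section{Biased trees and the conditioned profile}

We have no formula for the law of the tree given $M$. We use only the fact that $M$ is a function of the profile after any given time. This leads to an integration by parts formula, which identifies the conditional law in the manner of Stein \cite{St}.

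\subsection{A biased Yule tree}

The process $\beta$ is a Markov chain. In state $x$, with $\rho=\delta_0+Bx$, it jumps to $x+\delta_l$ at rate $\rho(l)$. Write $\nabla_lH(x)=H(x+\delta_l)-H(x)$, so that the generator is $\mathcal L=\sum_l\rho(l)\nabla_l$. Let $\E_{s,x}$ refer to the chain started from $x$ at time $s$.

\begin{lem}\label{bias}
Let $0<u\le1$, let $F$ be a function of $(\beta_t)_{t\ge s+u}$ with $|F|\le1$, and put $H(x)=\E_{s,x}F$. If $\rho(k),\rho(l)\ge2$, then
\[
|\nabla_kH(x)|\le\frac{C}{\sqrt{u\rho(k)}},\qquad|\nabla_k\nabla_lH(x)|\le\frac C{u\sqrt{\rho(k)\rho(l)}} .
\]
\end{lem}

\begin{proof}
Consider a shape with $i\ge1$ internal nodes. Let $\pi_0,\pi_1$ be the probabilities of its two subtrees as BSTs of the corresponding sizes. A leaf produces this shape in time $u$ with probability $e^{-u}(1-e^{-u})^i\pi_0\pi_1/i$. If the leaf is forced to split at once, the probability becomes $e^{-2u}(1-e^{-u})^{i-1}\pi_0\pi_1$.

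So forcing a leaf $v$ to split amounts to biasing by $Z_v=i_v/(e^u-1)$, where $i_v$ is the number of internal nodes of its subtree at time $s+u$. The $Z_v$ are independent, with mean $1$ and variance $1/(1-e^{-u})\le2/u$. For distinct leaves $v,v'$ at levels $k,l$,
\[
\nabla_kH(x)=\E_{s,x}[F(Z_v-1)],\qquad\nabla_k\nabla_lH(x)=\E_{s,x}[F(Z_v-1)(Z_{v'}-1)].
\]
Average over $v$ and $v'$ in disjoint sets of at least $\rho(k)/3$ and $\rho(l)/3$ leaves, and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A quadratic form}

Fix $K$ and $W$ as in Theorem \ref{tv}, and a compact interval $K'\subset(c',c)$ containing $K$ in its interior. Set
\[
\ell=T^{3/4},\qquad t_0=T-\ell,\qquad I=\{l:l/T\in K'\},\qquad Q=[T-\ell,T+\ell]\times I .
\]
We write $m(l)$ for $m_T(l)$, and $\int_Q$ for an integral over time and a sum over levels. On $Q$ we have $m_s(l)=e^{o(T)}m(l)\ge e^{\alpha T}$ for some $\alpha>0$. A quantity is called \emph{negligible} if it is $O(T^{-N})$ for every $N$.

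Let $\mathcal H$ be the space of functions $a(s,l)$, of class $H^1$ in $s$, which vanish outside $Q$, at the times $T\pm\ell$, and at the level $\max I$. Put $Da=\partial_sa-Ba$, which is supported in $Q$. Fix $L>1$; constants may now depend on $L$. A continuous function $\omega$ on $Q$ is called \emph{admissible} if $m_s(l)/L\le\omega(s,l)\le Lm_s(l)$. We then set
\[
\mathcal E_\omega(a,a'):=\int_Q\frac{Da\,Da'}{\omega},\qquad\mathcal E_\omega(a):=\mathcal E_\omega(a,a).
\]

\begin{lem}\label{gap}
For $a\in\mathcal H$ and $\omega$ admissible, $\ \int_Qa^2/\omega+\sup_Qa^2/\omega\le CT\,\mathcal E_\omega(a)$.
\end{lem}

\begin{proof}
We may take $\omega(s,l)=m_s(l)$. Let $\alpha_j(s)=\sum_la(s,l)h_j(s,l)$, so that $\alpha_j'=\sum_lh_jDa$, and let $u_j=\alpha_j/\sqrt{p_j}$. By Proposition \ref{orth}, $\int_Qa^2/\omega=\sum_j\int u_j^2$, and
\[
\mathcal E_\omega(a)=\sum_j\int\frac{(\alpha_j')^2}{p_j}\,ds=\sum_j\int\Big[(u_j')^2+\Big(\frac14\Big(\frac js-1\Big)^2+\frac j{2s^2}\Big)u_j^2\Big]ds
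\]
after an integration by parts. The coefficient of $u_j^2$ is at least $1/(4s)$, which gives the integral bound. Since $\partial_sa=Da+Ba$, the same bound holds for $\int_Q(\partial_s(a/\sqrt\omega))^2$. The bound on the supremum follows.
\end{proof}

Hence, for $k\in W$, there is a unique $G_k\in\mathcal H$ with $\mathcal E_\omega(G_k,a)=a(T,k)$ for all $a\in\mathcal H$. With $b$ as in (\ref{dr}), define
\[
\gamma_k:=\frac{DG_k}\omega,\qquad\Sigma_{kl}:=G_k(T,l)=\int_Q\gamma_k\gamma_l\,\omega,\qquad\mu_k:=\beta_T(k)-r_T(k)-\int_Q\gamma_kb ,
\]
and $\bar\Sigma_{kl}:=\Sigma_{kl}/\sqrt{m(k)m(l)}$. The vector $\mu$ is a function of $\omega$ and $M$. By Lemma \ref{gap},
\begin{equation}\label{Gb}
\Sigma_{kk}\le CTm(k),\qquad|G_k(s,l)|\le CT\sqrt{m(k)m_s(l)} .
\end{equation}

\begin{lem}\label{green}
Let $\omega$ be admissible.
\begin{itemize}
\item[a)] The eigenvalues of $\bar\Sigma$ are at least $1/C$.
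\item[b)] For some $\kappa=\kappa(L,K')>0$, with $\phi(s,l)=\kappa(|s-T|+|l-k|)/\sqrt T$, we have $\int_Qe^{2\phi}\gamma_k^2\,\omega\le2\Sigma_{kk}$.
\item[c)] If $\gamma_k'$ is associated with another admissible $\omega'$, then $\int_Q(\gamma_k-\gamma_k')^2\omega\le4\int_Q(1-\omega'/\omega)^2(\gamma'_k)^2\omega$.
\end{itemize}
\end{lem}

\begin{proof}
a) For $u\in\mathbb R^W$ take $a(s,l)=(1-|s-T|)_+u_l\sqrt{m(l)}$. Then $\mathcal E_\omega(a)\le C|u|^2$, and
\[
|u|^2=\mathcal E_\omega\Big(\sum_k\frac{u_kG_k}{\sqrt{m(k)}},a\Big)\le C|u|\,\langle u,\bar\Sigma u\rangle^{1/2}.
\]

b) We use Agmon's method \cite{Ag}. Let $a=e^\phi G_k$. In $L^2(Q,1/\omega)$, both $e^\phi DG_k$ and $e^{-\phi}D(e^{2\phi}G_k)$ are at distance at most $C\kappa T^{-1/2}\|a\|$ from $Da$. By Lemma \ref{gap} this is at most $C\kappa\|Da\|$. Their scalar product is $\mathcal E_\omega(G_k,e^{2\phi}G_k)=\Sigma_{kk}$. For small $\kappa$ it is at least $\frac12\|e^\phi DG_k\|^2$.

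c) Put $\zeta=(1-\omega'/\omega)\gamma_k'$. We have $\mathcal E_\omega(G_k-G_k',a)=\int_Q\zeta Da$ for all $a\in\mathcal H$, so $\mathcal E_\omega(G_k-G'_k)\le\int_Q\zeta^2\omega$. It remains to note that $\gamma_k-\gamma_k'=D(G_k-G_k')/\omega-\zeta$.
\end{proof}

We shall use three weights:
\[
\omega^0(s,l)=m_s(l),\qquad\omega(s,l)=\E[\rho_s(l)\mid\F_{t_0}],\qquad\omega^*(s,l)=\rho_s(l)-Br_s(l).
\]
The first is deterministic, the second is $\F_{t_0}$-measurable and the third is $\G$-measurable. From now on, $\gamma_k,\Sigma,\mu$ refer to the second, and superscripts $0$ and $*$ to the other two. This defines $\mu^*$ and $\Sigma^*$ whenever $\omega^*$ is positive on $Q$; otherwise their values are arbitrary.

For $u\le s$ we have $p_j(u)\le e^{s-u}p_j(s)$. So Proposition \ref{orth} gives
\[
\E\big(\beta_s(l)-\E[\beta_s(l)\mid\F_{t_0}]\big)^2\le e^{s-t_0}m_s(l).
\]
With (\ref{crude}), (\ref{dr}) and (\ref{doob}), we obtain for $l\in I$
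\begin{equation}\label{env}
\Big\|\sup_{|s-T|\le\ell}\big(|\rho_s(l)-\omega(s,l)|+|\rho_s(l)-\omega^*(s,l)|\big)\Big\|_2\le e^{o(T)}\sqrt{m(l)} .
\end{equation}
By (\ref{first}) and the positivity of $M$, it follows that
\begin{equation}\label{env2}
\sup_Q\Big|\frac{\omega(s,l)}{m_s(l)}-M\Big(\frac l{2T}\Big)\Big|=o_{\P}(1),\qquad\sup_Q\Big|\frac{\omega^*}\omega-1\Big|=o_{\P}(e^{-\alpha T/3}).
\end{equation}
Let $E_T\in\F_{t_0}$ be the event that $\omega$ is admissible. Then $\liminf_T\P(E_T)\to1$ as $L\to\infty$, so it is enough to work on $E_T$ with $L$ fixed.

\begin{lem}\label{rep}
Uniformly for $k\in W$, the following two variables have negligible $L^2$ norms:
\[
\frac{\one_{E_T}}{\sqrt{m(k)}}\Big(\beta_T(k)-\mu_k-\int_Q\gamma_k\,dw\Big),\qquad\frac1{\sqrt{m(k)}}\Big(r_T(k)-\int_Q\gamma^0_k\,dw\Big).
\]
\end{lem}

\begin{proof}
We have $\int_Q\gamma_kDa=a(T,k)$ for $a\in\mathcal H$. At the levels of $I$ other than $\max I$, this means that $\partial_s\gamma_k=-B^*\gamma_k$ for $s\ne T$, with a jump $-\delta_k$ at time $T$. So the identity extends to functions $a$ with finitely many jumps, none at time $T$.

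Choose $\chi\in\mathcal H$ with $0\le\chi\le1$ and $|\partial_s\chi|\le1$, equal to $1$ within distance $\ell/2+1$ of $\{T\}\times W$. Take $a=\chi r$. By (\ref{dr}),
\[
r_T(k)=\int_Q\gamma_k\chi\,(dw-b\,ds)+\int_Q\gamma_k\Big[r_s(l)\,\partial_s\chi+2\big(\chi(s,l)-\chi(s,l-1)\big)r_s(l-1)\Big].
\]
The difference between this expression and $\int_Q\gamma_k(dw-b\,ds)$ involves $\gamma_k$ only at distance at least $\ell/2$ from $(T,k)$. On that region the integral of $\gamma_k^2\omega$ is at most $CTm(k)e^{-\kappa T^{1/4}}$, by Lemma \ref{green} b). We bound the stochastic integral by the $L^2$ isometry, and the other terms by the Cauchy--Schwarz inequality, (\ref{dr}) and (\ref{crude}). This gives the first assertion.

The same argument applies to $\omega^0$. In this case $\int_Q\gamma_k^0b=\sum_jA_j\int_Qh_jDG^0_k=0$, since $\partial_sh_j=-B^*h_j$.
\end{proof}

\subsection{Integration by parts}

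Let $Y_k:=(\beta_T(k)-\mu_k)/\sqrt{m(k)}$ for $k\in W$.

\begin{prop}\label{ipp}
Let $\varphi$ be an $\F_{t_0}\vee\G$-measurable random $C^2$ function on $\mathbb R^W$. Assume that $\varphi$ and its partial derivatives of orders one and two are bounded by $1$. Then
\[
\E\Big[\one_{E_T}\Big(Y_k\,\varphi(Y)-\sum_{l\in W}\bar\Sigma_{kl}\,\partial_l\varphi(Y)\Big)\Big]
\]
is negligible, uniformly in $\varphi$ and $k\in W$.
\end{prop}

\begin{proof}
We work on $E_T$ and write $\E'$ for the expectation given $\F_{t_0}$. Given $\F_{t_0}$, we can write $\varphi(Y)=g(\beta_T,M)$, with $|g|\le1$ and $|\nabla_lg|\le m(l)^{-1/2}$. For $l\notin W$ we have $\nabla_lg=0$. By Lemma \ref{rep}, Taylor's formula and (\ref{Gb}), it suffices to prove that
\begin{equation}\label{goal}
\E'\Big[g(\beta_T,M)\int_Q\gamma_k\,dw\Big]\approx\sum_lG_k(T,l)\,\E'\nabla_lg(\beta_T,M).
\end{equation}
Here $\approx$ means that the difference has $L^1$ norm at most $e^{o(T)}\sqrt{m(k)}\sum_{l\in I}m(l)^{-1/2}$ on $E_T$.

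For $s\le T$ let $H(s,x)=\E_{s,x}\,g(\beta_T,M)$. For $s>T$ let $H(s,x)=\E_{s,x}\,g(x',M)$, evaluated at $x'=\beta_T$. Then $H(s,\beta_s)=\E[g(\beta_T,M)\mid\F_s]$, and $(\partial_s+\mathcal L)H=0$ for $s\ne T$. Put $\Phi_l(s,x)=\nabla_lH(s,x)$ if $\rho(l)\ge1$, and $\Phi_l(s,x)=0$ otherwise.

We first discard an exceptional event. Each leaf at time $t_0$ is still a leaf at time $T+\ell$ with probability $e^{-2\ell}$, independently of the others. By Chernoff's bound, outside an event of conditional probability at most $\exp(-e^{\alpha T/2})$, we have $\rho_s(l)\ge e^{-o(T)}m(l)$ throughout $Q$. All the integrands below are bounded, after integration in time, by $e^{O(T)}$ times the number of leaves at time $T+\ell$. So this event does not affect (\ref{goal}).

Outside it, apply Lemma \ref{bias} with $u=\min(1,T-s)$ for $s<T$ and $u=1$ for $s>T$. Together with $|H|\le1$, this gives for $l,l+1\in I$
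\begin{equation}\label{diffs}
\int_{T-\ell}^{T+\ell}\Big(\Phi_l^2+\Phi_{l+1}^2+|\nabla_l\nabla_lH|+|\nabla_l\nabla_{l+1}H|\Big)(s,\beta_s)\,ds\le\frac{e^{o(T)}}{m(l)} .
\end{equation}

Let $\Psi_l(s)=\E'\Phi_l(s,\beta_s)$. The martingale $H(s,\beta_s)$ jumps by $\Phi_l$ when a leaf splits at level $l$. So the left side of (\ref{goal}) equals $\int_Q\gamma_k\,\E'[\rho_s(l)\Phi_l]$. We have $\int\gamma_k(s,l)^2ds\le e^{o(T)}m(k)/m(l)$. By (\ref{env}), (\ref{diffs}) and the Cauchy--Schwarz inequality, we may replace $\rho$ by $\omega$:
\begin{equation}\label{step}
\E'\Big[g(\beta_T,M)\int_Q\gamma_k\,dw\Big]\approx\int_Q\Psi_l(s)\,DG_k(s,l).
\end{equation}

Now subtract the equations $(\partial_s+\mathcal L)H=0$ at $x+\delta_l$ and at $x$. The jump rates in these two states differ by $2\delta_{l+1}-\delta_l$. So, when $\rho(l),\rho(l+1)\ge2$,
\begin{align*}
(\partial_s+\mathcal L)\Phi_l&=(\nabla_lH-2\nabla_{l+1}H)(s,x+\delta_l)\\
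&=\Phi_l-2\Phi_{l+1}+\nabla_l\nabla_lH-2\nabla_l\nabla_{l+1}H .
\end{align*}
By Dynkin's formula and (\ref{diffs}), we have $\partial_s\Psi=-B^*\Psi$ for $s\ne T$, up to a term whose $L^1(ds)$ norm at level $l$ is at most $e^{o(T)}/m(l)$. Integrate by parts in (\ref{step}) and use (\ref{Gb}):
\[
\int_Q\Psi\,DG_k\approx\sum_lG_k(T,l)\big(\Psi_l(T-)-\Psi_l(T+)\big).
\]
In state $x=\beta_T$, the difference $\Phi_l(T-,x)-\Phi_l(T+,x)$ equals $\E_{T,x+\delta_l}\nabla_lg(x,M)$. By Lemma \ref{bias}, applied to $\sqrt{m(l)}\,\nabla_lg(x,M)$, this is $\E_{T,x}\nabla_lg(x,M)+O(e^{o(T)}/m(l))$. This proves (\ref{goal}).
\end{proof}

\subsection{Proof of Theorem \ref{tv}}

Let $g$ be an $\F_{t_0}\vee\G$-measurable random function on $\mathbb Z^W$, with $|g|\le1$ and $g=0$ outside $E_T$. Given the tree, let $Z$ have law $\mathcal N(0,\bar\Sigma)$. We show that, uniformly in $g$,
\begin{equation}\label{tvgoal}
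\E g(\beta_T)-\E g(\lfloor\mu+\sqrt m\,Z\rfloor)\to0,
\end{equation}
where $\sqrt m$ acts coordinatewise.

We first check that, for $k\in W$,
\begin{equation}\label{shift}
|\E\nabla_kg(\beta_T)|\le C/\sqrt{m(k)} .
\end{equation}
Write $g=g(x,M)$. Let $\bar g(x)=\E_{T,x}\,g(x,M)$, and $\bar g(x)=0$ if $x$ is not a possible state. By Lemma \ref{bias},
\[
|\E_{T,x}\nabla_kg(x,M)-\nabla_k\bar g(x)|\le C(1+\rho(k))^{-1/2}.
\]
Next consider the leaves at level $k$ at time $T-1$ whose subtree at time $T$ has at most one internal node. Condition on $\F_{T-1}$, on this set of leaves and on all the other subtrees. Then $\beta_T$ is a fixed vector plus a binomial multiple of $\delta_k$. The number of trials is itself binomial with $\rho_{T-1}(k)$ trials, and both success probabilities are constants in $(0,1)$. Hence
\[
|\E[\nabla_k\bar g(\beta_T)\mid\F_{T-1}]|\le C(1+\rho_{T-1}(k))^{-1/2}.
\]
By (\ref{env}) and Chebyshev's inequality, $\E[\one_{E_T}(1+\rho_s(k))^{-1/2}]\le C/\sqrt{m(k)}$ for $s=T-1$ and $s=T$. This gives (\ref{shift}).

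Let $\zeta$ be an independent standard Gaussian vector of $\mathbb R^W$, and put
\[
\tilde g(u):=\E_\zeta\, g\big(\lfloor\mu+\sqrt m\,(u+T^{-2}\zeta)\rfloor\big).
\]
Applying (\ref{shift}) to the translates of $g$, we get $|\E\tilde g(Y)-\E g(\beta_T)|\le C/T$. By Lemma \ref{green} a), also $|\E\tilde g(Z)-\E g(\lfloor\mu+\sqrt mZ\rfloor)|\le C/T$.

The partial derivatives of $\tilde g$ of order at most three are $O(T^6)$. For $0\le\vartheta\le\pi/2$ let $\varphi_k(u)=\E_Z\,\partial_k\tilde g(u\cos\vartheta+Z\sin\vartheta)$. Gaussian integration by parts gives
\[
\frac d{d\vartheta}\,\E\tilde g(Y\cos\vartheta+Z\sin\vartheta)=-\sin\vartheta\sum_{k\in W}\E\Big[Y_k\varphi_k(Y)-\sum_{l\in W}\bar\Sigma_{kl}\partial_l\varphi_k(Y)\Big].
\]
This is negligible by Proposition \ref{ipp}. Integrating over $\vartheta$ proves (\ref{tvgoal}). Taking for $g$ the sign of the difference of the two conditional laws, we obtain the theorem with $(\mu,\Sigma)$ in place of $(\mu^*,\Sigma^*)$.

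Finally, by (\ref{env2}), Lemma \ref{green} c) with $2L$ in place of $L$, and (\ref{dr}),
\[
\max_{k\in W}\frac{|\mu_k-\mu_k^*|}{\sqrt{m(k)}}+\max_{k,l\in W}|\bar\Sigma_{kl}-\bar\Sigma^*_{kl}|=o_{\P}(e^{-\alpha T/4}).
\]
The dimension is $O(T)$ and $\bar\Sigma\ge1/C$. So the total variation distance between $\mathcal N(\mu,\Sigma)$ and $\mathcal N(\mu^*,\Sigma^*)$ tends to $0$ in probability.\qed

\subsection{Proof of Proposition \ref{yuleclt}}\label{pfprop}

Choose $K$ so that $W$ contains all the $k_i$ and $k_i-1$, and work on $E_T$. The second part of Lemma \ref{rep} gives
\begin{equation}\label{S0}
\Sigma^0_{kl}=\E\, r_T(k)r_T(l)+o\big(\sqrt{m(k)m(l)}\big).
\end{equation}
In particular $\Sigma^0_{kk}\le Cm(k)\log T$, by Lemma \ref{cov} b).

The kernel $\gamma_k^0$ does not change when the weight $\omega^0$ is multiplied by a constant. Apply Lemma \ref{green} c) with $\omega'=\lambda_k\omega^0$, where $\lambda_k=\omega(T,k)/m(k)=M(k/2T)+o_{\P}(1)$. The factor $1-\omega'/\omega$ is bounded. By (\ref{env2}) it is uniformly $o_{\P}(1)$ on the levels within distance $\ell$ of $k$. The other levels give a negligible contribution by Lemma \ref{green} b). Thus
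\begin{equation}\label{kern}
\int_Q(\gamma_k-\gamma^0_k)^2\omega=o_{\P}\big(m(k)\log T\big).
\end{equation}
The left side is the variance of $\int_Q(\gamma_k-\gamma_k^0)\,dw$ given $\F_{t_0}$. So Lemma \ref{rep} yields
\[
r_T(k)=\beta_T(k)-\mu_k+o_{\P}\big(\sqrt{m(k)\log T}\big).
\]
From (\ref{kern}) and the same localization we also get $\Sigma_{kl}=\lambda_k\Sigma_{kl}^0+o_{\P}(\sqrt{m(k)m(l)}\log T)$. By symmetry and (\ref{S0}),
\[
\Sigma_{kl}=\sqrt{M(k/2T)M(l/2T)}\ \E\, r_T(k)r_T(l)+o_{\P}\big(\sqrt{m(k)m(l)}\log T\big).
\]
By (\ref{tvgoal}), given $\F_{t_0}\vee\G$, the vector $\beta_T-\mu$ is asymptotically $\mathcal N(0,\Sigma)$ up to rounding. Apply $B$ and Lemma \ref{cov} c). This gives the announced limit conditionally on $\F_{t_0}\vee\G$, and hence conditionally on $\G$.\qed

\end{document}
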